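# A short proof of Demailly's error estimate for the Brent–McMillan algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brent–McMillan algorithm for Euler's constant truncates the asymptotic series of $I_0(2x)K_0(2x)$ at its least term. Demailly proved that the truncation error is $-e^{-4x}\big(\frac{5}{24\sqrt{2\pi}}x^{-3/2}+\varepsilon(x)\big)$ with $|\varepsilon(x)|<0.863\,x^{-2}$. We give a short proof, free of numerical verification, which yields the stronger bound $|\varepsilon(x)|<\frac1{40}x^{-5/2}$. We write the error as a principal-value average over a gamma distribution, and estimate it using only the mean and variance of that distribution.

## 1. Introduction

Let $I_0$ and $K_0$ be the modified Bessel functions in their standard normalization. (Demailly writes $I_0(x)$, $K_0(x)$ for our $I_0(2x)$, $K_0(2x)$.) The algorithm of Brent and McMillan [4] requires the quotient $K_0(2x)/I_0(2x)$. It approximates the product $I_0(2x)K_0(2x)$ by a truncated divergent series and then divides by $I_0(2x)^2$. The truncation error is

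$$
\Delta(x)=I_0(2x)K_0(2x)-\sum_{k=0}^{2x}T_k,
\qquad
T_k=\frac1{4x}\,\frac{(2k)!^3}{k!^4\,(16x)^{2k}} .
$$

**Theorem.** *Let $2x$ be a positive integer. Then*

$$
\Delta(x)=-e^{-4x}\left(\frac{5}{24\sqrt{2\pi}\,x^{3/2}}+\varepsilon(x)\right),
\qquad
|\varepsilon(x)|<\frac1{40\,x^{5/2}} . \tag{1}
$$

*In particular $|\varepsilon(x)|<0.863/x^2$, and as $x\to\infty$,*

$$
\Delta(x)\sim-\frac{5\,e^{-4x}}{24\sqrt{2\pi}\,x^{3/2}},
\qquad
\frac{K_0(2x)}{I_0(2x)}-\frac{\sum_{k=0}^{2x}T_k}{I_0(2x)^2}
=\frac{\Delta(x)}{I_0(2x)^2}
\sim-\frac{5\sqrt{2\pi}}{12\,x^{1/2}}\,e^{-8x}. \tag{2}
$$

### Previous results

In the following results $x$ is a positive integer.

- Brent and McMillan [4] conjectured the size of the error. Brent and Johansson [3] proved that $|\Delta(x)+T_{2x}|<7e^{-4x}/(4x)$.
- Demailly [5] proved the theorem with the bound $|\varepsilon(x)|<0.863/x^2$, the best earlier explicit bound I know of. His proof expands an elliptic integral at its logarithmic singularity and evaluates nearly cancelling double sums. It then bounds nine remainder terms, several with the help of numerical checks.
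- Paris [9] found a complete asymptotic expansion, which begins
$$
\Delta(x)\sim-\frac{5\,e^{-4x}}{24\sqrt{2\pi}\,x^{3/2}}\Big(1-\frac1{1800\,x}+\cdots\Big).
$$
His derivation is shorter than Demailly's, but it relies on an inverse factorial expansion, estimates for Mellin–Barnes integrals, and Olver's asymptotics of terminant functions [7]. Its error terms are not explicit, so it does not give Demailly's inequality at any specified $x$.

### What is new

The main contribution is the proof, which consists of three short lemmas and uses none of the machinery just listed. The explicit bound (1) is also new. It improves Demailly's by a factor greater than $34\sqrt x$, and by Paris's expansion the exponent $5/2$ is best possible.

Some ingredients are known, although we prove them all here.

- The moments (3) are classical; see [1]. The Hilbert transform (4) and its consequence (5) appear in Zhou's work on Bessel moments [10, Lemma 2.2 and §3.2], where they serve a different purpose.
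- Estimating remainders through Stieltjes-type integrals is an idea developed by Boyd [2].
- Using $u-1-\log u$ to separate a pole from a saddle point is standard; see [7].

The step that makes everything explicit is Lemma 3. It replaces the saddle-point expansion by one polynomial identity, valid on the whole half-line.

### Standard facts used

We quote only the following textbook facts, from [6, §§10.25, 10.31, 10.32, 10.40 and 5.6].

- **(F1)** $K_0(t)=\int_0^\infty e^{-t\cosh v}\,dv$ for $t>0$.
- **(F2)** $I_0(z)$ and $K_0(z)+I_0(z)\log z$ are even entire functions.
- **(F3)** $K_0(z)\sim\sqrt{\pi/(2z)}\,e^{-z}$ as $z\to\infty$, uniformly for $|\arg z|\le\pi$. Also $I_0(t)\sim e^t/\sqrt{2\pi t}$ as $t\to+\infty$.
- **(F4)** $\Gamma(n)=\sigma_n\sqrt{2\pi}\,n^{n-1/2}e^{-n}$ with $1<\sigma_n<e^{1/(12n)}$.

Throughout, $n=4x\ge2$, and $\mathrm{PV}$ denotes the Cauchy principal value at $u=1$.

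## 2. An exact formula for the error

**Lemma 1.** *Put $W(u)=\frac2{\pi^2}K_0(2xu)^2$. Then*

$$
T_k=\int_0^\infty u^{2k}\,W(u)\,du, \tag{3}
$$

$$
I_0(2x)K_0(2x)=\mathrm{PV}\!\int_0^\infty\frac{W(u)}{1-u^2}\,du, \tag{4}
$$

$$
\Delta(x)=-\,\mathrm{PV}\!\int_0^\infty\frac{u^{n+2}}{u^2-1}\,W(u)\,du. \tag{5}
$$

*Proof.* By (F1) and the substitution $(v,w)=(a+b,a-b)$,

$$
W(u)=\frac1{2\pi^2}\iint_{\mathbb R^2}e^{-2xu(\cosh v+\cosh w)}\,dv\,dw
=\frac1{\pi^2}\iint_{\mathbb R^2}e^{-nu\cosh a\cosh b}\,da\,db .
$$

Integrating first in $u$ gives

$$
\int_0^\infty u^{2k}W(u)\,du
=\frac{(2k)!}{n^{2k+1}}\left(\frac1\pi\int_{\mathbb R}\frac{da}{\cosh^{2k+1}a}\right)^2 .
$$

With $\sinh a=\tan\theta$, the expression in parentheses becomes Wallis's integral $\frac1\pi\int_{-\pi/2}^{\pi/2}\cos^{2k}\theta\,d\theta=\frac{(2k)!}{4^k\,k!^2}$. This proves (3).

For (4), let $f(z)=K_0(2xz)\,K_0(2xze^{-i\pi})$ for $0\le\arg z\le\pi$. By (F2), $f$ is holomorphic near each nonzero point of the closed upper half-plane, it is $O(\log^2|z|)$ at $0$, and

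$$
f(\pm u)=K_0(2xu)^2\pm i\pi\, I_0(2xu)K_0(2xu)\qquad(u>0).
$$

By (F3), $f(z)=O(1/|z|)$ at infinity, because the two exponentials cancel.

Integrate $f(z)/(z-1)$ around a large upper half-disc, indented above $0$ and $1$. The integrals over the large arc and over the arc at $0$ tend to zero. Cauchy's theorem therefore gives

$$
\mathrm{PV}\!\int_{\mathbb R}\frac{f(u)}{u-1}\,du=i\pi f(1).
$$

Taking real parts, we obtain

$$
\mathrm{PV}\!\int_0^\infty K_0(2xu)^2\Big(\frac1{u-1}-\frac1{u+1}\Big)du=-\pi^2I_0(2x)K_0(2x),
$$

which is (4).

Finally, (5) follows from (3), (4) and the identity $\frac1{1-u^2}-\sum_{k=0}^{2x}u^{2k}=\frac{u^{n+2}}{1-u^2}$. ∎

The next lemma shows that $u^nW(u)$ is a gamma density times a nearly constant factor.

**Lemma 2.** *There is a positive function $H$ on $[0,\infty)$, with $H(0)=1$ and $-\frac12\le H'\le0$, such that*

$$
W(u)=\frac{2\,e^{-nu}}{\pi nu}\,H\Big(\frac1{nu}\Big).
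$$

*Proof.* The substitution $s=t(\cosh v-1)$ in (F1) gives

$$
K_0(t)=\sqrt{\frac{\pi}{2t}}\;e^{-t}\,h\Big(\frac1{2t}\Big),
\qquad
h(\tau)=\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-s}\,ds}{\sqrt{s\,(1+\tau s)}} .
$$

Clearly $0<h\le h(0)=1$. Differentiating under the integral sign gives

$$
0\le-h'\le\frac{\Gamma(3/2)}{2\sqrt\pi}=\frac14 .
$$

Take $H=h^2$ and $t=2xu=nu/2$. ∎

## 3. A principal-value average

For a function $g$ on $(0,\infty)$, possibly with a simple pole at $1$, write

$$
\mathbb E[g]=\frac{n^n}{\Gamma(n)}\;\mathrm{PV}\!\int_0^\infty g(u)\,u^{n-1}e^{-nu}\,du .
$$

This functional is linear. When $g$ has no pole, it is the ordinary expectation for the gamma distribution with mean $1$ and variance $1/n$. Thus

$$
\mathbb E[1]=1,\qquad \mathbb E[u-1]=0,\qquad \mathbb E[(u-1)^2]=\frac1n . \tag{6}
$$

**Lemma 3.** *We have*

$$
\frac5{12}-\frac{19}{72\,n}\ \le\ \mathbb E\Big[\frac{u^2}{u^2-1}\Big]\ \le\ \frac5{12}+\frac1{12\,n}.
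$$

*Proof.* Put $r=u-1$ and

$$
\psi=\psi(u)=u-1-\log u=r^2\int_0^1\frac{s\,ds}{1+sr}. \tag{7}
$$

The function $r/\psi$ has a simple pole at $u=1$. We show that its average is zero, and then use it to remove the pole of $u^2/(u^2-1)$.

*Step 1: $\mathbb E[r/\psi]=0$.* We have $\psi'=r/u$ and $u^ne^{-nu}=e^{-n}e^{-n\psi}$, and $\psi\to+\infty$ at both ends of $(0,\infty)$. Substituting $w=\psi(u)$ on each side of $1$ gives, for $0<\delta<1$,

$$
\left(\int_0^{1-\delta}+\int_{1+\delta}^\infty\right)\frac r\psi\,u^{n-1}e^{-nu}\,du
=e^{-n}\int_{\psi(1+\delta)}^{\psi(1-\delta)}\frac{e^{-nw}}{w}\,dw .
$$

The right side is at most $\big|\log\frac{\psi(1-\delta)}{\psi(1+\delta)}\big|$ in absolute value. This tends to $0$ with $\delta$, since $\psi(1\pm\delta)\sim\delta^2/2$.

*Step 2: an expansion of $r/\psi$ valid for all $u>0$, $u\neq1$.* Let

$$
q(s)=s^2-\tfrac23s-\tfrac1{18}=\big(s-\tfrac13\big)^2-\tfrac16 .
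$$

For $0\le s\le1$, the number $q(s)$ lies in $[-\frac16,\frac5{18}]$, and hence so does $s\,q(s)$. Multiplying out shows that

$$
1+\tfrac23r-\tfrac1{18}r^2+s\,q(s)\,r^3=(1+sr)\Big(1+\big(\tfrac23-s\big)r+q(s)\,r^2\Big).
$$

Integrate this identity over $0\le s\le1$ against the positive weight $\frac{s\,ds}{1+sr}$, whose total mass is $\psi/r^2$ by (7). Since $\int_0^1s(\frac23-s)\,ds=\int_0^1s\,q(s)\,ds=0$, the result is

$$
\Big(1+\tfrac23r-\tfrac1{18}r^2+c(u)\,r^3\Big)\frac{\psi}{r^2}=\frac12 ,
$$

where $c(u)$ is a weighted mean of $s\,q(s)$. Equivalently,

$$
\frac1r=\frac r{2\psi}-\frac23+\frac r{18}-c(u)\,r^2,
\qquad -\frac16\le c(u)\le\frac5{18}. \tag{8}
$$

*Step 3: averaging.* Insert (8) into the elementary identity

$$
\frac{u^2}{u^2-1}=1+\frac1{2r}-\frac1{2(u+1)}=\frac34+\frac1{2r}+\frac r8-\frac{r^2}{8(u+1)} .
$$

This gives

$$
\frac{u^2}{u^2-1}=\frac5{12}+\frac r{4\psi}+\frac{11}{72}\,r-\left(\frac{c(u)}2+\frac1{8(u+1)}\right)r^2 .
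$$

The second and third terms have average zero, by Step 1 and (6). The factor in parentheses lies between $-\frac1{12}$ and $\frac5{36}+\frac18=\frac{19}{72}$. Since $\mathbb E[r^2]=1/n$, the lemma follows. ∎

## 4. Proof of the theorem

By (5), Lemma 2 and (F4),

$$
\Delta(x)=-\frac{2\,\Gamma(n)}{\pi\,n^{n+1}}\,A=-\frac{e^{-4x}}{2\sqrt{2\pi}\,x^{3/2}}\;\sigma_nA,
\qquad
A=\mathbb E\Big[\frac{u^2}{u^2-1}\,H\Big(\frac1{nu}\Big)\Big]. \tag{9}
$$

Freeze the factor $H$ at its value for $u=1$:

$$
A=H\Big(\frac1n\Big)\,\mathbb E\Big[\frac{u^2}{u^2-1}\Big]+\mathbb E[D],
\qquad
D(u)=\frac{u^2}{u^2-1}\left(H\Big(\frac1{nu}\Big)-H\Big(\frac1n\Big)\right).
$$

Lemma 2 gives $1-\frac1{2n}\le H(\frac1n)\le1$. By the mean value theorem, $D(u)=-H'(\xi)\,\frac{u}{n(u+1)}$ for some $\xi>0$. Hence

$$
0\le D(u)\le\frac{u}{2n(u+1)}\le\frac{u+1}{8n},
$$

and so $0\le\mathbb E[D]\le\frac1{4n}$ by (6). Combining these bounds with Lemma 3, we get

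$$
\frac5{12}-\frac{17}{36\,n}
<\Big(1-\frac1{2n}\Big)\Big(\frac5{12}-\frac{19}{72\,n}\Big)
\le A\le\frac5{12}+\frac1{3n}.
$$

In particular $0<A<1$. Since $1<\sigma_n<e^{1/(12n)}<1+\frac1{6n}$, we have $A<\sigma_nA<A+\frac1{6n}$. Therefore

$$
\Big|\sigma_nA-\frac5{12}\Big|<\frac1{2n}=\frac1{8x}.
$$

By (9), and because $\sqrt{2\pi}>\frac52$,

$$
|\varepsilon(x)|=\frac{\big|\sigma_nA-\frac5{12}\big|}{2\sqrt{2\pi}\,x^{3/2}}
<\frac1{16\sqrt{2\pi}\,x^{5/2}}<\frac1{40\,x^{5/2}} .
$$

This proves (1). As $x\ge\frac12$, it implies $|\varepsilon(x)|<\sqrt2/(40x^2)<0.863/x^2$.

The first equivalent in (2) is immediate from (1). The second follows from the first and from $I_0(2x)^2\sim e^{4x}/(4\pi x)$, which is given by (F3). ∎
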